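# All positive Laurent systems of minors on a Young diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco proved that the entries of an array of Young-diagram shape are positive Laurent polynomials in one particular system of minors. We determine all systems of minors in which the entries and the other minors have such expansions: they are exactly the weakly separated systems. Weak separation is already forced by subtraction-free rational formulas, or by rational solvability together with a positivity test. The key step is a Laurent phenomenon for arbitrary irreducible polynomials, which uses no recurrence or mutation rule. We also give necessary and sufficient conditions for Di Francesco's theorem when the sizes of his squares are arbitrary. As an application, we prove a conjecture of Oh for the top cell of the nonnegative Grassmannian and disprove it for general cells.

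## 1. Introduction

### Setting

Let $D\subseteq[m]\times[n]$ be a Young diagram or a skew Young diagram with $N$ boxes, in matrix coordinates. Put an indeterminate $p_u$ in each box $u$. Let $A=\mathbb R[p_u:u\in D]$, with fraction field $K$.

A *minor of $D$* is a determinant $[R|C]=\det(p_{ab})_{a\in R,b\in C}$ with $|R|=|C|\ge1$ and $R\times C\subseteq D$. Minors are irreducible and pairwise nonproportional. A real array is *totally positive* if all its minors are positive.

Write $M_u^r$ for the contiguous minor of size $r$ with northwest corner $u$, and put $M_u^0=1$. Let $\theta_u$ be the largest such minor that fits in $D$. A rational function is *subtraction-free* in given variables if it is a quotient of two nonzero polynomials in them with nonnegative real coefficients.

The *label* of $[R|C]$ is the $m$-element set
$$I(R,C)=\{m+1-a:a\in[m]\setminus R\}\cup\{m+b:b\in C\}\subseteq[m+n].$$
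Following Leclerc and Zelevinsky [LZ], two $m$-element sets $I,J$ are *weakly separated* if no four increasing integers belong alternately to $I\setminus J$ and $J\setminus I$, in either order. Two minors are weakly separated if their labels are.

### Previous results

Di Francesco's main theorem [DF, Theorem 2.2], which extends work of Bessenrodt and Stanley [BS], concerns an extended Young diagram $D=\lambda^*$. It says that every entry $p_u$ is a Laurent polynomial in the $\theta_v$ with nonnegative integer coefficients. Section 5 of [DF] proves the same for all contiguous minors.

More general sufficient conditions are known.

- The octahedron recurrence has positive Laurent solutions for initial data on any stepped surface [Sp, DF2].
- Every maximal weakly separated collection of Plücker coordinates gives positive Laurent expansions of all Plücker coordinates. This combines results of Scott [Sc], Oh–Postnikov–Speyer [OPS] and Lee–Schiffler [LS].
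- For the initial minors of a square matrix, Nguyen [Ng] recently extended positivity to Temperley–Lieb immanants.

These results start from a system known to be good, and leave open whether there are others. Systems of minors giving subtraction-free formulas are called *totally positive bases* [FZ, Oh]. Oh conjectured that every such basis of a positroid cell gives positive Laurent expansions [Oh, Conjecture 81]. Danilov, Karzanov and Koshevoy conjectured that every basis of tropical Plücker functions is weakly separated [DKK].

The closest converse I know is the unistructurality theorem of Cao and Li [CL]. It compares two cluster structures with the same cluster variables, so it assumes that the new coordinates already form a cluster.

### New results

If $F$ is subtraction-free in $\theta$ and $w\in\mathbb R^D$, define $\nu_w(F)$ by
$$F\big|_{\theta_u=t^{w_u}}\sim c\,t^{\nu_w(F)}\qquad(t\to0^+,\ c>0).$$
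Call a family of such functions *proper* if $\nu_w$ vanishes on the whole family only for $w=0$. All minors are subtraction-free in $\theta$ (Section 2), so this notion applies to them.

**Theorem A.** *For any set $S$ of $N$ minors of $D$, the following are equivalent.*

(a) *Every minor of $D$ is a Laurent polynomial in $S$ with nonnegative integer coefficients.*

(b) *Each $\theta_u$ is subtraction-free in $S$.*

(c) *$S$ generates the field $K$, and every real array on which all members of $S$ are positive is totally positive.*

(d) *$S$ generates $K$ and is proper.*

(e) *The members of $S$ are pairwise weakly separated.*

Di Francesco's theorem is contained in the case $S=\{\theta_u\}$. The implication (e)⇒(a) follows quickly from the results above. The new content is that each of (a)–(d) implies (e). In particular, subtraction-free rational formulas as in (b) are automatically positive Laurent polynomials.

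The proof rests on a Laurent phenomenon that is not restricted to minors.

**Theorem B.** *Let $f_1,\dots,f_N\in A$ be irreducible polynomials that are subtraction-free in $\theta$. Suppose that they generate $K$ and form a proper family. (Both conditions hold if every $\theta_u$ is subtraction-free in $f$.) Then every entry $p_u$ lies in $\mathbb R[f_1^{\pm1},\dots,f_N^{\pm1}]$, and $f$ maps the totally positive arrays bijectively onto $\mathbb R_{>0}^N$.*

The third theorem keeps the exact form of Di Francesco's problem: one square is prescribed at each box, and only the entries are examined. The sizes are now arbitrary. Put $e_1=(1,0)$, $e_2=(0,1)$ and $\delta=(1,1)$.

**Theorem C.** *For each $u\in D$ choose a minor $y_u=M_u^{r(u)}$ of $D$. These minors generate $K$. Consider the following conditions, imposed at every $u$ with $r(u)\ge2$:*
$$r(u+\delta)=r(u)-1,\tag{L}$$
$$\min\{r(u+e_1),\,r(u+e_2),\,r(u+\delta)\}\ge r(u)-1.\tag{P}$$

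1. *All entries are Laurent polynomials in $y$ if and only if (L) holds.*
2. *All entries are subtraction-free in $y$ if and only if (P) holds.*
3. *All entries are Laurent polynomials in $y$ with nonnegative integer coefficients if and only if both hold.*

Section 6 gives applications to the octahedron recurrence and to the two conjectures above.

## 2. Weak separation is sufficient

Write $\Delta_I$ for the maximal minor of an $m\times(m+n)$ matrix in columns $I$, and let $I_0=[m]$. We use the standard identification
$$[R|C]=\Delta_{I(R,C)}/\Delta_{I_0}.\tag{1}$$
It comes from row reduction to $(\mathrm{Id}\mid\widetilde P)$, where $\widetilde P_{ib}=(-1)^{m-i}p_{m+1-i,b}$. The set $I_0$ is weakly separated from every $m$-element set.

We need the following published result.

**Known theorem** ([OPS, Theorems 1.6 and 3.3], [Sc], [LS]). *Every inclusion-maximal weakly separated collection of $m$-element subsets of $[m+n]$ has $mn+1$ members. Every $\Delta_J$ is a Laurent polynomial with nonnegative integer coefficients in the Plücker coordinates of the collection.*

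**Lemma 1.** *Two contiguous minors fail to be weakly separated if and only if the northwest and southeast corners of one are strictly southeast of the respective corners of the other.*

*Proof.* Let the minors be $[R|C]$ and $[R'|C']$, with labels $I$ and $I'$. Mark $I\setminus I'$ by $+$ and $I'\setminus I$ by $-$. Reading the marks in increasing order means reading the rows from bottom to top, and then the columns from left to right. The $+$ marks are the rows in $R'\setminus R$ and the columns in $C\setminus C'$.

Since $R,R'$ are intervals, the row word changes sign at most once. It changes from $+$ to $-$ exactly when both endpoints of $R'$ exceed those of $R$. Likewise the column word changes sign at most once, and changes from $+$ to $-$ exactly when both endpoints of $C'$ exceed those of $C$. An alternating subword of length four exists exactly when both words change sign in the same direction. ∎

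If $v$ is the southeast corner of a square $\theta_u$, then $v+\delta\notin D$, so no box of $D$ is strictly southeast of $v$. Hence the $\theta_u$ are pairwise weakly separated.

**Proof of (e)⇒(a).** Extend the labels of $S$ to a maximal weakly separated collection, which necessarily contains $I_0$. Setting $\Delta_{I_0}=1$ gives a set $\widehat S\supseteq S$ of $mn$ minors of the rectangle. Every minor of the rectangle is a Laurent polynomial in $\widehat S$ with nonnegative integer coefficients.

The set $\widehat S$ generates a field of transcendence degree $mn$, so it is algebraically independent. Thus $S$ is a transcendence basis of $K$. Any minor $g$ of $D$ is therefore algebraic over $\mathbb R(S)$. Since $\mathbb R(\widehat S)$ is purely transcendental over $\mathbb R(S)$, we have $g\in\mathbb R(S)$. Its Laurent expansion in $\widehat S$ thus involves only $S$. ∎

In particular, all minors of $D$ are positive Laurent polynomials in $\theta$. Any nonzero values of the $\theta_u$ determine an array, and a real array is totally positive exactly when all $\theta_u>0$.

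## 3. Positivity forces the Laurent property

For a nonzero polynomial $P=\sum c_\alpha\theta^\alpha$ with nonnegative coefficients,
$$\nu_w(P)=\min_{c_\alpha\ne0}\langle w,\alpha\rangle .$$
On subtraction-free functions, $\nu_w$ turns products into sums and sums into minima. Suppose every $\theta_u$ is subtraction-free in $f$. If all $\nu_w(f_i)=0$, then $w_u=\nu_w(\theta_u)=0$ for all $u$. This proves the parenthetical statement in Theorem B.

For $g=(g_1,\dots,g_N)$, put $\Omega_g=d\log g_1\wedge\dots\wedge d\log g_N$. The next lemma uses the link between tropical points and poles of such forms, familiar from Gross–Hacking–Keel [GHK]. It is also related to the pushforward principle for canonical forms in [ABL]. We give a direct proof.

**Lemma 2.** *If $f_1,\dots,f_N$ are subtraction-free in $\theta$, generate $K$, and form a proper family, then $\Omega_\theta/\Omega_f$ is a nonzero constant.*

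*Proof.* Regard the $f_j$ as independent variables. The ratio is
$$\rho=\det\left(f_j\,\frac{\partial\log\theta_u}{\partial f_j}\right)\in K^\times .$$

*Step 1: $\rho$ is a Laurent polynomial in $f$.* Let $h\in\mathbb R[f]$ be irreducible and not proportional to a variable. Let $\mathcal O=\mathbb R[f]_{(h)}$, with valuation $\operatorname{ord}$. Call a differential form *regular* if its coefficients with respect to the $df_j$ lie in $\mathcal O$. Differentials of elements of $\mathcal O$ are regular. Since the $f_j$ are units of $\mathcal O$, it suffices to prove that $\Omega_\theta$ is regular for every such $h$.

Put $w_u=\operatorname{ord}\theta_u$. If $w=0$, every $d\log\theta_u$ is regular and we are done.

Otherwise, an invertible integer monomial change of the variables $\theta$ gives $z_1,\dots,z_N$ with
$$\operatorname{ord}z_1=q>0,\qquad \operatorname{ord}z_2=\dots=\operatorname{ord}z_N=0,\qquad \Omega_z=\pm\Omega_\theta .$$
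We claim that the residues $\bar z_2,\dots,\bar z_N\in\mathcal O/(h)$ are algebraically dependent over $\mathbb R$.

Suppose they are independent. Write a nonzero polynomial $P=\sum c_\alpha\theta^\alpha$ as a Laurent polynomial $\sum_kP_k(z_2,\dots,z_N)z_1^k$. Each nonzero $P_k$ is then a unit of $\mathcal O$, so the nonzero summands have distinct valuations $qk$. Hence
$$\operatorname{ord}P=\min_{c_\alpha\ne0}\langle w,\alpha\rangle.$$
It follows that $\nu_w(f_j)=\operatorname{ord}f_j=0$ for all $j$. This contradicts properness and proves the claim.

Choose a nonzero polynomial $Q$ of least degree with $Q(\bar z_2,\dots,\bar z_N)=0$. By minimality, some partial derivative $Q_s=\partial Q/\partial z_s$ is a unit of $\mathcal O$. Write $Q(z_2,\dots,z_N)=hg$ and $z_1=h^q\varepsilon$, with $g\in\mathcal O$ and $\varepsilon\in\mathcal O^\times$. Then
$$\Omega_z=\pm\frac1{Q_s\,z_2\cdots z_N}\left(q\frac{dh}{h}+\frac{d\varepsilon}{\varepsilon}\right)\wedge d(hg)\wedge\bigwedge_{i\ne1,s}dz_i .$$
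This form is regular, because $(dh/h)\wedge d(hg)=dh\wedge dg$.

*Step 2: $\rho$ is constant.* Fix $k$. Now let $\operatorname{ord}$ be either the order of vanishing along $f_k=0$ or minus the degree in $f_k$. For a polynomial $P\in\mathbb R[f]$, every monomial of $f_j\,\partial P/\partial f_j$ occurs in $P$. Therefore
$$\operatorname{ord}\left(f_j\,\frac{\partial\log F}{\partial f_j}\right)\ge0\qquad\text{for all }F\in K^\times,$$
and so $\operatorname{ord}\rho\ge0$. The Laurent polynomial $\rho$ thus contains neither negative nor positive powers of any $f_k$. ∎

**Proof of Theorem B.** The minor $\theta_u$ involves only entries weakly southeast of $u$. The derivative $\partial\theta_u/\partial p_u$ equals $\theta_{u+\delta}$ if $u+\delta\in D$, and equals $1$ otherwise. The Jacobian matrix of $\theta$ is therefore triangular, and
$$\Omega_\theta=\frac1W\bigwedge_u dp_u,\qquad W=\prod_{v\in D,\ v-\delta\notin D}\theta_v\in A .$$
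Lemma 2 gives the polynomial identity
$$W\cdot\det(\partial f_i/\partial p_u)=c\,f_1\cdots f_N,\qquad c\ne0.$$
Hence $f:\mathbb C^D\to\mathbb C^N$ is a local biholomorphism on $U=\{f_1\cdots f_N\ne0\}$.

Write $p_u=G(f)/H(f)$ with $G,H$ coprime real polynomials. Suppose $H(f(x))=0$ for some $x\in U$. Since $f$ is open near $x$, the identity $p_uH(f)=G(f)$ shows that $G$ vanishes at every zero of $H$ near $f(x)$. This is impossible: the zero set of $H$ has pure codimension one, while the common zero set of $G$ and $H$ has codimension at least two.

So $H(f)\in A$ has no zero in $U$. By the Nullstellensatz, it divides a power of $f_1\cdots f_N$. The $f_i$ are irreducible, so $H(f)$ is a scalar multiple of a monomial in them. This proves the Laurent property. The Laurent formulas also show that $f$ is injective on totally positive arrays.

For surjectivity, define $\Phi:\mathbb R^D\to\mathbb R^N$ by
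$$\Phi_i(w)=-\log f_i\big|_{\theta_u=\exp(-w_u)} .$$
Subtraction-freeness gives $\Phi_i(w)=\nu_w(f_i)+O(1)$, uniformly in $w$. The map $w\mapsto(\nu_w(f_i))_i$ is continuous and positively homogeneous, and it vanishes only at $0$. Thus $|\Phi(w)|\to\infty$ as $|w|\to\infty$, so $\Phi$ has closed image. By Lemma 2 its Jacobian is a nonzero constant, so the image is also open. Hence $\Phi$ is onto. ∎

## 4. Weak separation is necessary

We use the standard Poisson bracket on the Grassmannian (see [GSV]), but need only its Leibniz rule. Let $Z$ be a generic $m\times(m+n)$ matrix. On $\mathbb R(Z)$ define
$$E_{ij}=\sum_s Z_{sj}\frac{\partial}{\partial Z_{si}},\qquad
\beta(F,G)=\sum_{i\ne j}\operatorname{sgn}(j-i)\,\frac{E_{ij}F}{F}\,\frac{E_{ji}G}{G}.$$
The pairing $\beta$ is skew-symmetric and turns products into sums in each argument. We regard $K$ as a subfield of $\mathbb R(Z)$ through (1).

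The next lemma is the Poisson version of the quasi-commutation criterion of [LZ].

**Lemma 3.** *Let $f,g$ be minors. Then $fg\,\beta(f,g)$ is a polynomial in the entries $p_{ab}$ of the rectangle $[m]\times[n]$. Moreover, $\beta(f,g)$ is constant if and only if $f$ and $g$ are weakly separated.*

*Proof.* First consider Plücker coordinates $\Delta_I,\Delta_J$. For $i\ne j$, the function $E_{ij}\Delta_I$ vanishes unless $i\in I$ and $j\notin I$. In that case it is the determinant obtained by replacing column $i$ by column $j$.

Let $B=Z_I^{-1}Z_J$, where $Z_I$ is the submatrix in columns $I$. Index the rows of $B$ by $I$ and its columns by $J$. Cramer's rule gives
$$\beta(\Delta_I,\Delta_J)=\sum_{i\in I\setminus J}\ \sum_{j\in J\setminus I}\operatorname{sgn}(j-i)\,B_{ij}(B^{-1})_{ji}.\tag{2}$$
For $i\in I\setminus J$ and $j\in I\cap J$ we have $B_{ij}=0$. So $BB^{-1}=\mathrm{Id}$ shows that the array of products $B_{ij}(B^{-1})_{ji}$ in (2) has all row sums equal to $1$. By symmetry, its column sums are also $1$.

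Suppose $I,J$ are distinct and weakly separated. Then one of $I\setminus J$ and $J\setminus I$ has no element of the other between its minimum and maximum. The sign in (2) therefore depends only on $i$ or only on $j$, and (2) is constant. For $I=J$ it is zero.

Suppose they are not weakly separated. After interchanging them if necessary, there are $i<j<i'<j'$ with $i,i'\in I\setminus J$ and $j,j'\in J\setminus I$. Given a bijection $\sigma:I\setminus J\to J\setminus I$, specialize $Z_I=\mathrm{Id}$ and let column $\sigma(s)$ equal column $s$. Then $B$ is a permutation matrix, and (2) takes the value $\sum_s\operatorname{sgn}(\sigma(s)-s)$. Changing the assignments $i\mapsto j,\ i'\mapsto j'$ to $i\mapsto j',\ i'\mapsto j$ lowers this value by $2$. So (2) is not constant.

Now let $f=\Delta_I/\Delta_{I_0}$ and $g=\Delta_J/\Delta_{I_0}$. Since $I_0$ is weakly separated from every set, $\beta(f,g)$ differs from $\beta(\Delta_I,\Delta_J)$ by a constant. Finally, $\Delta_I\Delta_J\,\beta(\Delta_I,\Delta_J)$ is a signed sum of products of two Plücker coordinates. Dividing by $\Delta_{I_0}^2$ gives the polynomial assertion. ∎

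**Completion of the proof of Theorem A.** We have proved (e)⇒(a), and (a)⇒(b) is immediate.

*(b)⇒(c).* The $\theta_u$ generate $K$, so $S$ does too. If $S$ is positive on a real array, then every $\theta_u$ is positive, and the array is totally positive.

*(c)⇒(d).* Suppose $S$ is not proper. The set of $w$ for which $\nu_w$ vanishes on $S$ is a finite union of rational polyhedral cones. It therefore contains a primitive integer vector $w$, and some coordinate $w_v$ is odd.

For real $t\ne0$, take the array with $\theta_u=t^{w_u}$. Each member of $S$ becomes a polynomial in $t$ with positive constant term. For small negative $t$, all members of $S$ are positive but $\theta_v<0$. This contradicts (c).

*(d)⇒(e).* Theorem B applies to $S$. Let $f,g\in S$. By Lemmas 1 and 3, each $c_{uv}=\beta(\theta_u,\theta_v)$ is constant. The chain rule gives
$$\beta(f,g)=\sum_{u,v\in D}c_{uv}\,\frac{\partial\log f}{\partial\log\theta_u}\,\frac{\partial\log g}{\partial\log\theta_v}.\tag{3}$$
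In particular $\beta(f,g)\in K$. By Lemma 3, $fg\,\beta(f,g)$ is a polynomial, so it lies in $A$. Theorem B now shows that $\beta(f,g)$ is a Laurent polynomial in $S$.

On the other hand, $f$ and $g$ are positive Laurent polynomials in $\theta$. On a totally positive array, each logarithmic derivative in (3) is a weighted average of a fixed finite set of exponents. Thus $\beta(f,g)$ is bounded on the totally positive arrays. By the surjectivity in Theorem B, it is bounded on all of $\mathbb R_{>0}^S$ as a function of $S$.

A Laurent polynomial bounded on the positive orthant is constant. Indeed, if it had a nonconstant term, we could choose a linear functional whose maximum on the exponent vectors is positive and attained only once. The polynomial would be unbounded along the corresponding monomial curve.

Hence $\beta(f,g)$ is constant, and Lemma 3 shows that $f$ and $g$ are weakly separated. ∎

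## 5. Squares of arbitrary size

We prove Theorem C. Expanding the determinant gives
$$y_u=p_u\,M_{u+\delta}^{r(u)-1}+\text{(a polynomial in the other entries of the square)}.\tag{4}$$
By induction from the southeast, $p_u$ is a rational function of the $y_v$ with $v$ weakly southeast of $u$. So the $y_u$ generate $K$ and are algebraically independent.

**Part 1.** Under (L), the coefficient of $p_u$ in (4) is $y_{u+\delta}$ or $1$. The same induction then gives Laurent polynomials.

Conversely, suppose all entries are Laurent polynomials in $y$, and let $r(u)\ge2$. Then $M=M_{u+\delta}^{r(u)-1}$ is a Laurent polynomial, and so is $\partial p_u/\partial y_u=1/M$. Hence $M$ is a scalar multiple of a Laurent monomial in $y$. Unique factorization in $A$ forces $M=y_v$ for some $v$. Then $v=u+\delta$, and (L) follows.

**Part 2, sufficiency.** For $2\le s\le r(u)$, the Desnanot–Jacobi identity reads
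$$M_u^{s-1}M_{u+\delta}^{s-1}=M_u^{s}M_{u+\delta}^{s-2}+M_{u+e_1}^{s-1}M_{u+e_2}^{s-1}.\tag{5}$$
Use induction on $u$ from the southeast and, for fixed $u$, downward induction on $s$. Under (P), identity (5) shows that every $M_u^s$ with $1\le s\le r(u)$ is subtraction-free in $y$.

**Part 2, necessity.** Suppose (P) fails at $u$. Discard the boxes not weakly southeast of $u$, and translate $u$ to $(1,1)$. Put $r=r(u)$, so that $r\ge3$. It suffices to construct a real array with all $y_v>0$ and $p_{11}<0$.

Up to transposition, we have $r(v)\le r-2$ for $v=(2,2)$ or for $v=(1,2)$. Define
$$G=\begin{cases}[\,2,3,\dots,r\mid2,\dots,r\,]&\text{if }v=(2,2),\\ [\,1,3,\dots,r\mid2,\dots,r\,]&\text{if }v=(1,2).\end{cases}$$
This minor has size $r-1$ and northwest entry $p_v$.

Take a sufficiently large totally positive square matrix $T$, and put
$$P_\epsilon=T\operatorname{diag}(\underbrace{1,\dots,1}_{r-2},\epsilon,\dots,\epsilon)\,T .$$
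By Cauchy–Binet, $P_\epsilon$ is totally positive for $\epsilon>0$. The matrix $P_0$ has rank $r-2$, and its minors of size at most $r-2$ are positive. So at $P_0$ we have $G=0$, $\partial G/\partial p_v>0$ and $y_v>0$.

Lower $p_v$ by a small fixed amount, and then take $\epsilon>0$ sufficiently small. The resulting array has $G<0$ and $y_v>0$. Every minor avoiding the box $v$ is positive.

- Suppose $v=(2,2)$. The only other prescribed squares that can contain $v$ are those at $(1,2)$, $(2,1)$ and $(1,1)$. Raise $p_{12}$ and $p_{21}$ until $y_{12},y_{21}>0$. This is possible because their cofactors avoid $v$. The coefficient of $p_{11}$ in $y_{11}$ is $G<0$, so a sufficiently negative $p_{11}$ makes $y_{11}>0$.
- Suppose $v=(1,2)$. The only other prescribed square containing $v$ is the one at $(1,1)$. Set $p_{11}=-1$. The coefficient of $p_{21}$ is $-G>0$ in $y_{11}$, and is positive in $y_{21}$. A sufficiently large $p_{21}$ makes both minors positive.

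No other prescribed minor is affected, so we have the required array.

**Part 3.** Necessity follows from Parts 1 and 2. For sufficiency, assume (L) and (P), and fix $u$. If $r(u)=1$, then $p_u=y_u$. Otherwise translate $u$ to $(1,1)$.

Let $E$ be the set of boxes reachable from $u$ by steps $e_1,e_2,\delta$, where each step starts at a box with $r\ge2$. Let $\Lambda=\{v\in E:r(v)\ge2\}$. We claim that $\Lambda$ is a Young diagram.

Let $v\in\Lambda$ lie below the first row. We show that $v-e_1\in\Lambda$ by induction on the length of a path to $v$. If the last step is $e_1$, there is nothing to prove. If it is $\delta$, then $v-\delta\in\Lambda$. If it is $e_2$, induction applied to $v-e_2$ again gives $v-\delta\in\Lambda$. In these last two cases, (L) gives $r(v-\delta)=r(v)+1\ge3$. By (P), the reachable box $v-e_1=(v-\delta)+e_2$ has $r\ge2$. The argument for columns is symmetric, which proves the claim.

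Thus $E=\Lambda+\{0,e_1,e_2,\delta\}$ is the extended Young diagram $\Lambda^*$. For $v\in E$, we have $v+\delta\in E$ exactly when $v\in\Lambda$. Since $r=1$ on $E\setminus\Lambda$, condition (L) says that $y_v$ is the largest square at $v$ inside $E$. Section 2, applied to $E$, gives the required expansion of $p_u$. ∎

## 6. Consequences

### The octahedron recurrence

Place $M_{(a,b)}^r$ at the point $(i,j,k)=(r,\,a-b,\,a+b+r)$. Then (5) is the octahedron recurrence, in the coordinates of [DF] up to translation and time reversal. A *stepped surface* is the graph of a function $k(i,j)$ that changes by $\pm1$ between neighbouring lattice points.

**Corollary 4.** *A set of $N$ contiguous minors of $D$ satisfies the conditions of Theorem A if and only if it lies on a stepped surface.*

*Proof.* For two contiguous minors, the four differences of corner coordinates in Lemma 1 are
$$\tfrac12\big((k'-k)\pm(i'-i)\pm(j'-j)\big).$$
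So weak separation means $|k'-k|\le|i'-i|+|j'-j|$. This inequality holds on any stepped surface.

Conversely, a finite set of our points satisfying these inequalities lies on the graph of
$$k(i,j)=\min_{(i',j',k')}\big(k'+|i-i'|+|j-j'|\big),$$
where the minimum runs over the set. This function changes by at most $1$ between neighbours. Every $i'+j'+k'$ is even, so it changes by exactly $1$. ∎

### Oh's conjecture

A *totally positive basis* of a positroid cell is an algebraically independent set of Plücker coordinates in which all nonzero Plücker coordinates are subtraction-free [Oh].

**Corollary 5.** *The totally positive bases of the top cell of $\mathrm{Gr}(m,m+n)$ are exactly the maximal weakly separated collections. In each such basis, every Plücker coordinate is a Laurent polynomial with nonnegative integer coefficients.*

*Proof.* By the known theorem, it suffices to show that a totally positive basis $\mathcal S$ is weakly separated. By transcendence degree, it has $mn+1$ members.

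Take $D=[m]\times[n]$. In the Laurent formulas for the entries, $\theta_{11}$ occurs only in $p_{11}$, which is affine in it. We may therefore set $\theta_{11}=0$ and all other $\theta_u=1$. A minor $g$ is then positive unless every term of its expansion contains $\theta_{11}$. In that case unique factorization gives $g=\theta_{11}$.

So the Plücker coordinate corresponding to $\theta_{11}$ vanishes at a point where all the others are positive. It must belong to $\mathcal S$. Its label is a cyclic interval of $[m+n]$.

The column shift
$$(Z_1,\dots,Z_{m+n})\mapsto(Z_2,\dots,Z_{m+n},(-1)^{m-1}Z_1)$$
rotates the labels of Plücker coordinates, and rotation preserves weak separation. We may thus assume $\Delta_{I_0}\in\mathcal S$. Setting $\Delta_{I_0}=1$ leaves $mn$ minors satisfying (b). They are weakly separated by Theorem A. ∎

This proves Oh's conjecture for the top cell. For general cells it is false. On the cell $\Delta_{45}=0$ of $\mathrm{Gr}(2,5)$, take the six algebraically independent coordinates $\Delta_{12},\Delta_{23},\Delta_{34},\Delta_{14},\Delta_{13},\Delta_{25}$. The remaining nonzero coordinates are
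$$\Delta_{24}=\frac{\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}}{\Delta_{13}},\qquad
\Delta_{15}=\frac{\Delta_{14}\Delta_{25}}{\Delta_{24}},\qquad
\Delta_{35}=\frac{\Delta_{34}\Delta_{25}}{\Delta_{24}}.$$
All three are subtraction-free in the six chosen coordinates, but $\Delta_{15}$ is not a Laurent polynomial in them.

### Tropical bases

A *tropical Plücker function* is a function $F:2^{[n]}\to\mathbb R$ satisfying
$$F(Xik)+F(Xj)=\max\{F(Xij)+F(Xk),\ F(Xi)+F(Xjk)\}$$
for all $i<j<k$ outside $X$, where juxtaposition denotes union. These functions form a polyhedral complex of dimension $\binom{n+1}2+1$. A family $\mathcal B\subseteq2^{[n]}$ is a *basis* if restriction to $\mathcal B$ is a bijection onto $\mathbb R^{\mathcal B}$.

By [DKK, Theorem A], the bases obtainable by flips from the basis of intervals are exactly the weakly separated families of size $\binom{n+1}2+1$, in the sense of [LZ]. Any other basis is called *wild*, and [DKK] conjectures that none exists.

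**Corollary 6.** *Let $\mathcal B$ be a basis whose flag minors $[\,1,\dots,|X|\mid X\,]$, $X\in\mathcal B$, determine all flag minors rationally. Then $\mathcal B$ is not wild.*

*Proof.* By dimension, $|\mathcal B|=\binom{n+1}2+1$. Also $\emptyset\in\mathcal B$, since $F(\emptyset)$ occurs in no relation.

Take $D=[n]\times[n]$. Let $S$ consist of the nonempty flag minors from $\mathcal B$, together with the $\binom n2$ contiguous minors having northwest corner $(a,1)$ with $a\ge2$. Then $|S|=n^2$.

Call a contiguous minor *initial* if its northwest corner lies in the first row or column. The $n^2$ initial minors are weakly separated by Lemma 1, so they satisfy (a). Each is a flag minor or belongs to $S$. Hence $S$ generates $K$.

Suppose $\nu_w$ vanishes on $S$. By the three-term Plücker relations, applying $-\nu_w$ to the flag minors gives a tropical Plücker function. It vanishes on $\mathcal B$, so it is zero. Thus $\nu_w$ vanishes on all initial minors, and hence on all $\theta_u$. This gives $w=0$.

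So $S$ satisfies (d) and is weakly separated. For flag minors, the sign word in the proof of Lemma 1 shows that our notion is that of [LZ]. Therefore $\mathcal B$ is not wild. ∎

I have not removed the rationality hypothesis from Corollary 6, or from conditions (c) and (d) of Theorem A. The full tropical conjecture of [DKK] is therefore not settled here.
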